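# Multiagent Maximum Coverage Problems: A Short Proof of the Trade-off Between Anarchy and Stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The designer of a covering game cannot optimize the guarantees for its worst and its best equilibrium at the same time. Ramaswamy, Paccagnan, and Marden described this trade-off by an explicit frontier. We give a short, self-contained proof of their theorem. The main step is to price each resource at the largest uncovered value that can be reached from it by a chain of reassignments. One inequality for resource prices then gives both the price of anarchy and the price of stability guarantees, and two small games show that they cannot be improved. The same prices also give a direct proof of those authors' second result, on utilities that use system-level information.

## I. Introduction

A common way to coordinate a multiagent system is to give each agent a local utility function and let the agents settle at an equilibrium. There may be many equilibria, so a design has two natural scores. The *price of anarchy* compares the worst equilibrium with the optimum, and the *price of stability* does the same for the best one. Two questions follow:

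1. How much of one guarantee must be given up to improve the other?
2. Can better-informed agents avoid this loss?

Ramaswamy, Paccagnan, and Marden [1] addressed both for the covering games of Gairing [2]. Their main theorem gives a frontier that runs from price of anarchy $1/2$ and price of stability $1$ to the point where both equal $1-1/e$.

The proof in [1] imports an exact formula for the price of anarchy from [2], [4]. To bound the price of stability, it reduces to games with a disjoint optimal allocation, builds sequences of deviations toward that optimum, and merges the sequences until they partition the agents. It then optimizes over distribution rules subject to three families of constraints, using the optimal price of anarchy for each finite number of agents.

**Our Contribution.** We prove the whole theorem (Theorem IV.1) without any of these steps and without importing any result. The main simplification is in the price of stability bound (Theorem IV.2). Prices defined by reachability bound the welfare of all allocations at once, so there are no paths to select, merge, or count. The same price inequality gives the price of anarchy bound. A single series identity replaces the optimization over rules.

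Section V, which the main proof does not need, uses these prices to reprove the second result of [1] without constructing an auxiliary game. The theorems belong to [1]; our contribution is the argument.

**Related Work.** We know of no proof of the full trade-off theorem other than that of [1], and we keep several of its ingredients. These are the extremal rule, the choice of a potential maximizer, the shifting of agents along a chain, and the game in Step 2 below. Our prices are closely related to a quantity that [1] supplies to the agents as information in its second result. The new step is to use this quantity as a dual certificate.

The optimal value $1-1/e$ and the bound in Proposition III.1 are due to Gairing [2]. Exact characterizations by linear programming appear in [3], [4], and our Step 1 uses a small symmetric worst-case game of the kind found in that literature. Fitting dual variables to an equilibrium is an established method [5], [6], and reachability along alternating paths is classical in assignment duality [7]. Later work bounds the analogous frontier in congestion games [8] and studies a trade-off between transient and asymptotic performance, in which the same extremal rule appears [9].

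**Organization.** Section II gives the model. Section III presents the price inequality and the extremal rule. Section IV proves the trade-off, and Section V treats additional information.

**Notation.** We write $\mathbb N=\{1,2,\dots\}$. A maximum over an empty set of resource values is $0$.

## II. Model and Performance Metrics

### A. Covering problems

There is a finite set $\mathcal R$ of resources with values $v_r\ge0$, and a finite set of agents. Agent $i$ has a nonempty action set $\mathcal A_i\subseteq 2^{\mathcal R}$, and an allocation $a$ specifies one action $a_i\in\mathcal A_i$ for each agent. The *load* $|a|_r$ is the number of agents whose action contains $r$. We call $r$ *covered*, and write $r\in a$, if $|a|_r\ge1$. The welfare is

$$W(a)=\sum_{r\in a}v_r .$$

We write $a^{\rm opt}$ for a maximizer of $W$ and assume $W(a^{\rm opt})>0$. A problem is *single-selection* if every action consists of one resource. In that case we regard $\mathcal A_i$ as a subset of $\mathcal R$.

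### B. A game theoretic model

Let $\mathcal F$ be the set of *distribution rules*, that is, functions $f:\mathbb N\to\mathbb R$ with $f(1)=1$. No sign or monotonicity condition is imposed. A rule defines the utilities

$$U_i(a)=\sum_{r\in a_i}v_r f(|a|_r).$$

An *equilibrium* is an allocation at which no agent can raise its utility by changing only its own action. Such a change alters the agent's utility and Rosenthal's potential [10],

$$\phi(a)=\sum_{r\in a}v_r\sum_{j=1}^{|a|_r}f(j),$$

by the same amount. Hence every maximizer of $\phi$ is an equilibrium.

The price of anarchy (PoA) and price of stability (PoS) of a game are the smallest and the largest value of $W(a)/W(a^{\rm opt})$ over its equilibria. For a class of games, each is the infimum over the class. Thus $\mathrm{PoA}\le\mathrm{PoS}\le1$.

Let $\mathcal G_f^n$ be the class of games with rule $f$ and at most $n$ agents. Let $\mathcal S_f^n\subseteq\mathcal G_f^n$ be its single-selection games, and let $\mathcal G_f=\bigcup_n\mathcal G_f^n$.

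## III. Preliminary Results

We begin with an elementary form of weak duality.

**Lemma III.1.** *Fix an allocation $a$ and prices $0\le p_r\le v_r$, with $p_r=v_r$ for every uncovered $r$. If every action of agent $i$ has total price at most $u_i$, then*

$$W(a^{\rm opt})\le\sum_{r\in a}(v_r-p_r)+\sum_i u_i. \tag{1}$$

*Proof.* Write $v_r=(v_r-p_r)+p_r$ for each $r\in a^{\rm opt}$. The terms $v_r-p_r$ are nonnegative and vanish outside $a$, so they total at most the first sum. The terms $p_r$ total at most $\sum_i\sum_{r\in a_i^{\rm opt}}p_r\le\sum_i u_i$. $\square$

Next we define the extremal rule. For $\alpha\in[1/2,\,1-1/e]$, put $c=1/\alpha-1$, so that $1/(e-1)\le c\le1$. Let

$$g(1)=1,\qquad g(j+1)=j\,g(j)-c,\qquad f_\alpha(j)=\max\{g(j),0\}. \tag{2}$$

Dividing the recursion by $j!$ and summing gives

$$g(j)=(j-1)!\Big(1-c\sum_{i=1}^{j-1}\frac1{i!}\Big). \tag{3}$$

Since $\sum_{i\ge1}1/i!=e-1$, this can be rewritten as

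$$g(j)=c\Big(\frac1j+\frac1{j(j+1)}+\frac1{j(j+1)(j+2)}+\cdots\Big)-\big(c(e-1)-1\big)(j-1)!. \tag{4}$$

As $c(e-1)\ge1$, formula (4) shows that $g$ is nonincreasing. Hence $f_\alpha$ is nonincreasing and takes values in $[0,1]$. Moreover, by (2),

$$j f_\alpha(j)=\max\{g(j+1)+c,\,0\}\le f_\alpha(j+1)+c. \tag{5}$$

**Proposition III.1.** *For every $\alpha\in[1/2,\,1-1/e]$, we have $\mathrm{PoA}(\mathcal G_{f_\alpha})\ge\alpha$.*

*Proof.* Let $a$ be an equilibrium, and set $p_r=v_rf_\alpha(|a|_r+1)$. A unilateral deviation raises each load by at most one, and $f_\alpha$ is nonincreasing. So the price of any action $b_i\in\mathcal A_i$ is at most $U_i(b_i,a_{-i})\le U_i(a)$. Applying (1) with $u_i=U_i(a)$, and then (5), gives

$$W(a^{\rm opt})\le\sum_{r\in a}v_r\Big(1-f_\alpha(|a|_r+1)+|a|_rf_\alpha(|a|_r)\Big)\le(1+c)W(a)=\frac{W(a)}{\alpha}.\qquad\square$$

## IV. The Trade-off Between the Price of Stability and Price of Anarchy

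### A. Characterizing the trade-off

The following is the main theorem of [1].

**Theorem IV.1.**

*(i)* $\displaystyle\max_{f\in\mathcal F}\mathrm{PoA}(\mathcal G_f)=1-1/e$.

*(ii) For $\alpha\in[0,1/2]$,*

$$\max_{f\in\mathcal F:\ \mathrm{PoA}(\mathcal G_f)\ge\alpha}\mathrm{PoS}(\mathcal G_f)=1.$$

*(iii) For $\alpha\in(1/2,\,1-1/e]$ and $n\ge2$, every $f\in\mathcal F$ with $\mathrm{PoA}(\mathcal G_f^n)\ge\alpha$ satisfies*

$$\mathrm{PoS}(\mathcal G_f^n)\le Z(\alpha,n):=\frac{1}{1+\max\limits_{1\le j\le n-1}j\,j!\Big(1-\big(\frac1\alpha-1\big)\sum_{i=1}^{j}\frac1{i!}\Big)}.$$

*The bound is attained for single-selection games:*

$$\max_{f\in\mathcal F:\ \mathrm{PoA}(\mathcal G_f^n)\ge\alpha}\mathrm{PoS}(\mathcal S_f^n)=Z(\alpha,n).$$

*(iv)* $\displaystyle\max_{f\in\mathcal F:\ \mathrm{PoA}(\mathcal G_f)\ge1-1/e}\mathrm{PoS}(\mathcal G_f)=1-1/e$.

The substantial step is the attainment in (iii), which rests on the next result.

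**Theorem IV.2.** *If $f\in\mathcal F$ takes values in $[0,1]$, then*

$$\mathrm{PoS}(\mathcal S_f^n)\ge\frac1{1+\max_{1\le j\le n}(j-1)f(j)}.$$

*Proof.* Let $a$ maximize $\phi$. For each agent $i$, draw an arc from $a_i$ to every resource in $\mathcal A_i$. Define

$$p_s=\max\{v_r:\ r\text{ is uncovered and reachable from }s\}, \tag{6}$$

where every resource is reachable from itself. No arc leaves an uncovered resource $r$, so $p_r=v_r$. Prices do not increase along arcs, so $p_r\le p_{a_i}$ for all $r\in\mathcal A_i$.

Suppose that a simple path leads from a covered $s$ to an uncovered $r$. Its arcs leave distinct resources and therefore belong to distinct agents. Move each of these agents along its arc. The load of $s$ falls by one, the load of $r$ becomes one, and all other loads are unchanged. Thus $\phi$ changes by $v_r-v_sf(|a|_s)$, which cannot be positive. It follows that

$$p_s\le v_sf(|a|_s)\le v_s\qquad\text{for every }s\in a.$$

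We may therefore apply (1) with $u_i=p_{a_i}$:

$$W(a^{\rm opt})\le\sum_{s\in a}\big(v_s+(|a|_s-1)p_s\big)\le\sum_{s\in a}v_s\big(1+(|a|_s-1)f(|a|_s)\big).$$

Since $a$ is an equilibrium and all loads are at most $n$, the bound follows. $\square$

### B. Proof of Theorem IV.1

Fix $\alpha\in(1/2,\,1-1/e]$ and $n\ge2$, and put $\gamma=\max_{1\le j\le n}(j-1)g(j)$. Since $g(2)=1-c>0$, formula (3) gives $Z(\alpha,n)=1/(1+\gamma)$. Let $f\in\mathcal F$ be any rule with $\mathrm{PoA}(\mathcal G_f^n)\ge\alpha$.

**Step 1: $f(j)\ge g(j)$ for all $j\le n$.** By (2) and induction, it suffices to show that $d:=jf(j)-f(j+1)\le c$ for each $j<n$. We may assume $d>0$.

Take agents $0,\dots,j$, resources $r_0,\dots,r_j$ of value $1$, and resources $s_0,\dots,s_j$ of value $d$. Agent $i$ has the two actions

$$\{r_k:k\ne i\}\qquad\text{and}\qquad\{r_i,s_i\}.$$

If everyone takes the first action, each agent earns $jf(j)$ and would earn $f(j+1)+d=jf(j)$ by switching. This is an equilibrium of welfare $j+1$. The second actions together have welfare $(j+1)(1+d)$. Hence $\alpha\le1/(1+d)$, that is, $d\le c$.

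**Step 2: $\mathrm{PoS}(\mathcal S_f^n)\le Z(\alpha,n)$.** Choose $j\le n$ with $(j-1)g(j)=\gamma$, and let $0<w<g(j)$. Take $j$ agents, each choosing between one common resource of value $1$ and a private resource of value $w$.

At any load $k\le j$, the common resource pays $f(k)\ge g(k)\ge g(j)>w$. So the only equilibrium places everyone there and has welfare $1$. Leaving just one agent there gives welfare $1+(j-1)w$. Letting $w\uparrow g(j)$ proves the claim.

**Part (iii).** The upper bound follows from Step 2 and $\mathcal S_f^n\subseteq\mathcal G_f^n$. The rule $f_\alpha$ meets the constraint by Proposition III.1. It has $\max_{j\le n}(j-1)f_\alpha(j)=\gamma$, so it attains the bound on single-selection games by Theorem IV.2.

**Parts (i) and (iv).** Take $\alpha=1-1/e$. The last term of (4) vanishes, so $g(n)\ge c/n$ and $\gamma\ge c(n-1)/n$. By part (iii), every rule with $\mathrm{PoA}(\mathcal G_f)\ge\alpha$ satisfies

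$$\alpha\le\mathrm{PoA}(\mathcal G_f)\le\mathrm{PoS}(\mathcal G_f)\le\inf_{n\ge2}Z(\alpha,n)\le\frac1{1+c}=\alpha.$$

Such a rule exists by Proposition III.1, which proves both parts.

**Part (ii).** The rule $f_{1/2}$ is the marginal contribution rule $f^{\rm mc}=(1,0,0,\dots)$. Its price of anarchy is at least $1/2$ by Proposition III.1. Its potential is $W$, so every optimal allocation is an equilibrium. $\square$

*Remark.* In the equality of part (iii), the price of anarchy constraint ranges over all games, as it does in the proof in [1]. The equality would be false if that constraint were also restricted to single-selection games. For example, take $n=2$ and $f=(1,1/5,0,\dots)$. Theorem IV.2 gives $\mathrm{PoS}(\mathcal S_f^2)\ge5/6>3/4=Z(3/5,2)$, and yet $\mathrm{PoA}(\mathcal S_f^2)\ge3/5$. Indeed, an equilibrium in which the agents share a resource has ratio at least $5/6$. If they occupy distinct resources of values $u\ge w$, the optimum is at most $2u$. It exceeds $u+w$ only if the second agent can select the first agent's resource, which forces $w\ge u/5$.

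## V. Using the Same Prices Beyond the Frontier

In this section all games are single-selection. Let $c=1/(e-1)$ and $f^\star=f_{1-1/e}$, which is Gairing's rule for an unbounded number of agents. For any allocation $a$, define the prices $p_r$ by (6), and set

$$V_i(a)=\max\{v_r:\ r\in\mathcal A_i\text{ is selected by no other agent}\},\qquad x_i(a)=\max_{r\in\mathcal A_i}p_r.$$

These are the two signals of [1, Section V], written in terms of our prices. Under the *state-based rule* of [1], the utility of agent $i$ at $a$ is computed with $f^{\rm mc}$ if $V_i(a)\ge x_i(a)$, and with $f^\star$ otherwise.

**Theorem V.1** ([1]). *Under the state-based rule, every single-selection game has an equilibrium. This class of games has price of stability $1$ and price of anarchy $1-1/e$.*

*Proof.* An uncovered resource in $\mathcal A_i$ is worth at most $V_i$, and all arcs of agent $i$ end in $\mathcal A_i$. Hence $V_i<x_i$ exactly when

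> $(*)$ some $r\notin\mathcal A_i$ with $v_r>V_i$ is selected by no other agent and is reachable from $\mathcal A_i$ along arcs of other agents.

This condition does not involve $a_i$, so a deviating agent keeps its rule.

*Stability.* Let $a$ be optimal, and suppose $(*)$ holds for agent $i$. Move $i$ to the start of a simple path given by $(*)$, and shift the other agents along that path. This transfers one unit of load from $a_i$ to $r$. It gains $v_r$ and loses at most $V_i$, contradicting optimality. So all agents use $f^{\rm mc}$. A deviation then changes the deviator's utility and $W$ equally, and $a$ is an equilibrium.

*Anarchy.* Let $a$ be any equilibrium, and define

$$q_r=\min\{p_r,\ v_rf^\star(|a|_r+1)\},\qquad m_s=\min\{p_s,\ v_sf^\star(|a|_s)\}\quad(s\in a).$$

Let $s=a_i$ and $r\in\mathcal A_i$. Then $q_r\le p_r\le p_s$. If $i$ uses $f^\star$, then $q_r\le U_i(r,a_{-i})\le U_i(a)$. If $i$ uses $f^{\rm mc}$, then $q_r\le x_i\le V_i\le U_i(a)$. In both cases $U_i(a)\le v_sf^\star(|a|_s)$, so $q_r\le m_s$.

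Apply (1) with the prices $q$ and $u_i=m_{a_i}$. A resource $s$ of load $j\ge1$ contributes

$$v_s+(m_s-q_s)+(j-1)m_s\le v_s\big(1+f^\star(j)-f^\star(j+1)+(j-1)f^\star(j)\big)\le(1+c)v_s.$$

Thus the price of anarchy is at least $1/(1+c)=1-1/e$.

*Tightness.* Take the game of Step 2 with $k\ge2$ agents and $w=f^\star(k)$. Add resources $t,t'$ of value $2w$ and an extra agent with action set $\{t,t'\}$, and let the original agents also select $t$. Place the extra agent on $t$ and the others on the common resource.

The extra agent is indifferent between its actions. The others have $V_i=w<2w=x_i$, so they use $f^\star$. Each earns $w$, and would earn $w$ on its private resource or $2w(1-c)<w$ on $t$. This is an equilibrium with ratio at most $(1+2w)/(1+(k-1)w)$. By (4), $c/k\le w\le c/(k-1)$, so this bound tends to $1/(1+c)$ as $k\to\infty$. $\square$

## VI. Conclusions

The trade-off between anarchy and stability in covering games follows from one price inequality, one recursion, and two small games. Pricing a resource at what a newcomer would earn there controls every equilibrium. Pricing it at the best reachable uncovered value controls the potential maximizer in single-selection games. The minimum of these two prices controls the state-based rule.

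## References

[1] V. Ramaswamy, D. Paccagnan, and J. R. Marden, "Multiagent maximum coverage problems: The trade-off between anarchy and stability," arXiv:1710.01409.

[2] M. Gairing, "Covering games: Approximation through non-cooperation," in *Proc. Workshop on Internet and Network Economics (WINE)*, 2009, pp. 184–195.

[3] D. Paccagnan, R. Chandan, and J. R. Marden, "Utility design for distributed resource allocation—Part I: Characterizing and optimizing the exact price of anarchy," arXiv:1807.01333.

[4] D. Paccagnan and J. R. Marden, "Utility design for distributed resource allocation—Part II: Applications to submodular, covering, and supermodular problems," arXiv:1807.01343.

[5] J. Kulkarni and V. Mirrokni, "Robust price of anarchy bounds via LP and Fenchel duality," in *Proc. ACM-SIAM Symposium on Discrete Algorithms (SODA)*, 2015.

[6] Nguyen Kim Thang, "Game efficiency through linear programming duality," arXiv:1708.06499.

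[7] H. W. Kuhn, "The Hungarian method for the assignment problem," *Naval Research Logistics Quarterly*, vol. 2, pp. 83–97, 1955.

[8] R. Chandan, D. Paccagnan, and J. R. Marden, "The unintended consequences of minimizing the price of anarchy in congestion games," arXiv:2107.06331.

[9] R. Konda, R. Chandan, D. Grimsman, and J. R. Marden, "Best response sequences and tradeoffs in submodular resource allocation games," arXiv:2406.17791.

[10] R. W. Rosenthal, "A class of games possessing pure-strategy Nash equilibria," *International Journal of Game Theory*, vol. 2, pp. 65–67, 1973.
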